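\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The average number of generators of a toric ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the average number of generators of a toric ideal of codimension $d$ in $n$ variables, when the ideals are ordered by height and their spaces of relations range over a compact set of subspaces in general position. The average converges if $n<2d$, and is asymptotic to an explicit multiple of the logarithm of the height if $n\ge 2d$. For affine monomial curves, and for monomial curves in $\mathbb{P}^3$, we remove the general position hypothesis.
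\end{abstract}

\maketitle

\section{Introduction}

We determine how many equations are needed, on average, to generate the ideal of a toric variety with a fixed number of coordinates. A minimal set of binomial generators is called a minimal Markov basis in statistics~\cite{DS98} and a minimal presentation in semigroup theory. In the generic case it is Scarf's set of neighbours in integer programming~\cite{Sca86,PS98a}. See~\cite{Stu96} for the general theory, \cite{PS98b} for codimension two, and \cite{DPS19,DHKS19} for average-case results on monomial ideals.

The number of generators is not bounded in terms of the number of variables, but for random data it appears to be small. The algorithms of~\cite{ELSW07,Rou08} for the Frobenius problem depend on this. For example, for four random integers with $10000$ digits, Roune~\cite{Rou08} finds a Gr\"obner basis with only seven elements. The question is whether such behaviour persists in the mean, or whether rare ideals with very many generators take over.

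All norms below are Euclidean. Inequalities between vectors are read coordinatewise, and $x<y$ means strict inequality in every coordinate. We write $u=u^+-u^-$ for the decomposition into positive and negative parts. The ground field is arbitrary. Implied constants depend only on $n$ unless we say otherwise.

For a primitive vector $a\in\Z_{>0}^n$, let $\mu(a)$ be the minimal number of generators of the ideal of relations among $z^{a_1},\dots,z^{a_n}$. The following is classical.

\begin{theorem}[\cite{Her70,Bre75}]
If $n=3$ then $\mu(a)\le 3$. For every $n\ge4$ the function $\mu(a)$ is unbounded.
\end{theorem}

We show that the mean nevertheless has a finite limit.

\begin{theorem}\label{thmaffine}
For each $n\ge3$ there is a constant $M_n<\infty$ such that the average of $\mu(a)$ over the primitive vectors $a\in\{1,\dots,X\}^n$ tends to $M_n$ as $X\to\infty$. The same holds, with the same limit, for the size of the reduced Gr\"obner basis in the reverse lexicographic order graded by $a$.
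\end{theorem}

Projective space curves behave differently.

\begin{theorem}\label{thmspace}
Let $\mu(a,b,c)$ be the minimal number of generators of the homogeneous ideal of the curve $(1:z^a:z^b:z^c)$ in $\mathbb{P}^3$. The average of $\mu(a,b,c)$ over $0<a<b<c\le T$ with $\gcd(a,b,c)=1$ is
\[
\Big(\frac{12}{\pi^2}+o(1)\Big)\log T\qquad\text{as } T\to\infty .
\]
\end{theorem}

These two results lie on opposite sides of a threshold. For toric ideals of codimension $d$ in $n$ variables, the mean converges when $n<2d$ (Theorem~\ref{thmbounded}) and grows logarithmically when $n\ge2d$ (Theorem~\ref{thmlog}). In these general statements the space of relations is confined to a compact set on which no Pl\"ucker coordinate vanishes. We remove this restriction only for the two families above.

The closest earlier work concerns Frobenius numbers. Answering questions of Arnold~\cite{Arn99}, Marklof~\cite{Mar10} obtained their limit distribution from the equidistribution of the lattices $a^\perp\cap\Z^n$. Means and tails were studied in~\cite{AHH11,Str12,Li15}. Equidistribution also gives a limit distribution for the number of generators (Proposition~\ref{proplaw}), but it says nothing about the finiteness of the mean. The obvious majorant, the number of lattice points within a multiple of the covering radius, has mean of order $\log X$ on both sides of the threshold. We know of no earlier asymptotic formula for the mean in any of these families in which the number of generators is unbounded.

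Our method is to describe the generators of a lattice that is high in the cusp. Such a lattice is a union of dense, widely spaced layers. Up to a small error, the generators are the points of one layer that lie in certain chambers of the coordinate arrangement, and these chambers exist exactly when $n\ge 2d$. In that case every scale of the cusp contributes the same amount to the mean. A layer structure for neighbours was found by Scarf~\cite{Sca85} when $(n,d)=(4,3)$. We count lattices by adjoining one vector at a time, following Schmidt~\cite{Sch68}. The count in \S\ref{secspace} is related to those of Heilbronn~\cite{Hei69} and Yao and Knuth~\cite{YK75} for continued fractions.

\section{Main results}

Let $W$ be either $\R^n$ or the hyperplane $\one^\perp=\{x:\sum x_i=0\}$. The second choice gives projective varieties. Put $\Lambda=W\cap\Z^n$ and $s=\dim W$, and fix $2\le d<s$. For a lattice $L$ we write $L_\R$ for its span, $\det L$ for its covolume in $L_\R$, and $\lambda_i(L)$ for its successive minima. A lattice $L\subset \Lambda$ is \emph{primitive} if $L=\Lambda\cap L_\R$. Its toric ideal is
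\[
I_L=\langle t^{u^+}-t^{u^-}:u\in L\rangle ,\qquad t=(t_1,\dots,t_n).
\]
The codimension of $I_L$ is the rank of $L$, and we order these ideals by the arithmetic height $\det L$.

A subspace $V$ is \emph{pointed} if $V\cap\R^n_{\ge0}=\{0\}$. Equivalently, $V$ is orthogonal to a strictly positive vector, which gives a positive grading of $I_L$ when $V=L_\R$. For a subspace $U$ of dimension $k$, let $\delta(U)$ be the least absolute value of the determinant of a coordinate projection $U\to\R^J$ with $\#J=k$.

Let $\Gr_k$ be the Grassmannian of $k$-dimensional subspaces of $W$, with its rotation-invariant probability measure $\nu$. The space $\cX_k$ of lattices of rank $k$ in $W$, taken up to scaling, fibres over $\Gr_k$ with fibre $\mathrm{SL}_k(\R)/\mathrm{SL}_k(\Z)$. Let $m$ be the probability measure on $\cX_k$ obtained from $\nu$ and Haar measure on the fibres.

\subsection{Generators and neighbours}
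Let $L\subset\R^n$ be any lattice whose span $V$ is pointed. For $0\ne u\in V$ put
\[
K_u=\{x\in V:x\le u^+\}.
\]
A nonzero $u\in L$ is a \emph{strong neighbour} if $K_u\cap L=\{0,u\}$, and a \emph{weak neighbour} if no $x\in L$ satisfies $x<u^+$. Both notions are symmetric under $u\mapsto-u$, because $u^-=u^+-u$. Let $2\mu_-(L)$ and $2\mu_+(L)$ be the numbers of strong and of weak neighbours. They do not change when $L$ is multiplied by a positive diagonal matrix.

For primitive $L$ with pointed span, choose either a minimal binomial generating set of $I_L$, or its reduced Gr\"obner basis for a positively graded reverse lexicographic order. Let $\mu(L)$ be the size of the chosen set. Everything before \S\ref{secspace} applies to both choices. Let $\cM$ be the set of $u\in L$ for which $t^{u^+}-t^{u^-}$ belongs, up to sign, to the chosen set.

\begin{lemma}\label{lemM}
\textup{(i)} The set $\cM$ contains all strong neighbours and consists of weak neighbours. In particular $\mu_-\le\mu\le\mu_+$.

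\textup{(ii)} If $u\in\cM$, then no $x\in L\smallsetminus\{0,u\}$ satisfies $x^+\le u^+$ and $x^-\le u^-$.

\textup{(iii)} Distinct elements of $\cM$ without zero coordinates have distinct positive parts.
\end{lemma}

\begin{proof}
The monomials congruent to $t^{u^+}$ modulo $I_L$ are the $t^{u^+-x}$ with $x\in K_u\cap L$. Call a difference of two congruent monomials \emph{reducible} if they share a variable. The reducible binomials span $\mathfrak m I_L$, where $\mathfrak m=(t_1,\dots,t_n)$. So the binomial of a strong neighbour occurs, up to a scalar, in every binomial generating set.

Consider a minimal generating set. Its elements are linearly independent modulo $\mathfrak mI_L$. If $x<u^+$, or if $x$ is as in (ii), then $t^{u^+-x}$ shares a variable with each of $t^{u^+}$ and $t^{u^-}$, so $u\notin\cM$. If $u,u'$ violate (iii), then their negative parts have the same support, so their binomials differ by a reducible one. This is impossible.

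Now consider the Gr\"obner basis. Here (ii) is \cite[Lemma 4.6]{Stu96}. A minimal generator of the initial ideal cannot be the leading term of a reducible binomial. Let $t^{u^+}$ be the leading term of a basis element. It is not divisible by the smallest variable. If $x<u^+$, it would therefore be the leading term of the reducible binomial $t^{u^+}-t^{u^+-x}$. This proves (i). If $u,u'$ violate (iii), their common monomial must be the trailing term of both binomials. The two leading terms then form a reducible binomial, which is again impossible.
\end{proof}

\subsection{The threshold}
Let $\Omega\subset\Gr_d$ be a compact set of pointed subspaces with $\delta>0$, and suppose that $\nu(\Omega)>0$ and $\nu(\partial\Omega)=0$. Let $\cL(X,\Omega)$ be the set of primitive $L\subset\Lambda$ with $L_\R\in\Omega$ and $\det L\le X$. Let $A(X,\Omega)$ be the average of $\mu$ over this set.

\begin{theorem}\label{thmbounded}
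If $n<2d$, then
\[
\lim_{X\to\infty}A(X,\Omega)=\frac1{\nu(\Omega)}\int_{\{L_\R\in\Omega\}}\mu_+\,dm<\infty .
\]
\end{theorem}

Regard the coordinates $x_i$ as elements of $V^*$. Let $\cC(V)\subset V^*\times V$ be the set of pairs $(\xi,u)$ such that $u$ has no zero coordinate and
\[
\xi\in\operatorname{int}\operatorname{cone}(x_i:u_i>0),\qquad
-\xi\in\operatorname{int}\operatorname{cone}(x_i:u_i<0).
\]
A cone with interior in $V^*$ needs at least $d$ generators, so $\cC(V)$ is empty when $n<2d$. Using surface measure on the unit spheres, define
\[
\kappa(V)=\frac{d-1}{2d\,\zeta(d)}
\iint_{\substack{(\xi,u)\in\cC(V)\\ |\xi|=|u|=1}}\frac{d\xi\,du}{\xi(u)^d}.
\]

\begin{theorem}\label{thmlog}
If $n\ge2d$, then $\kappa$ is positive and bounded on $\Omega$, and
\[
A(X,\Omega)\sim\Big(\frac1{\nu(\Omega)}\int_\Omega\kappa\,d\nu\Big)\log X\qquad\text{as }X\to\infty .
\]
\end{theorem}

\begin{remark}
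A monomial curve in $\mathbb{P}^k$ has $n=k+1$ and $d=k-1$. It falls under Theorem~\ref{thmlog} for $k=3$ and under Theorem~\ref{thmbounded} for every $k\ge4$.
\end{remark}

Both theorems come from one estimate for individual lattices. A \emph{pair} $(H,L)$ consists of primitive lattices $H\subset L\subset\Lambda$ of ranks $d-1$ and $d$. To a pair we attach
\begin{gather*}
h=\det H,\qquad \lambda=\lambda_{d-1}(H),\qquad \eta=\delta(H_\R),\qquad \ell=\frac{\det L}{h},\\
\alpha=\frac{\ell^{d-1}}h,\qquad \varepsilon=\min\Big(1,\frac{\lambda}{\eta^2\ell}\Big),
\end{gather*}
with $\varepsilon=1$ if $\eta=0$. Thus $\ell$ is the distance between consecutive layers of $L$ parallel to $H$. For each $L$, choose independent vectors realizing its first $d-1$ minima, and let $H(L)$ be the intersection of $L$ with their span.

For a hyperplane $U\subset V$, take a unit functional $\xi_0\in V^*$ with kernel $U$ and put
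\[
f(U,V)=\operatorname{vol}_{d-1}\{u\in V:\xi_0(u)=1,\ (\xi_0,u)\in\cC(V)\}.
\]
This does not depend on the sign of $\xi_0$.

\begin{proposition}\label{propmain}
Let $L$ be primitive of rank $d$, with $V=L_\R$ pointed and $\delta=\delta(V)>0$. Then, for the pair $(H,L)$ with $H=H(L)$,
\[
\mu(L)=\alpha f(H_\R,V)+O(\delta^{-2d}\alpha\varepsilon).
\]
\end{proposition}

\section{Neighbours of a lattice in the cusp}

In this section $V$ is pointed of dimension $d$ and $\delta=\delta(V)>0$.

We use the following observation repeatedly. If $\dim U=\#J=k$, the projection $U\to\R^J$ is a contraction, so all its singular values are at least $\delta(U)$. Hence each coordinate has norm at least $\delta(U)$ on $U$. Also, if $\delta(U)>0$ and $\#J\le k$, every $z\in\R^J$ has a preimage in $U$ of norm at most $|z|/\delta(U)$.

\subsection{The length of a neighbour}

\begin{lemma}\label{lemlength}
For $0\ne u\in V$, the set $\{x\in V:x<u^+\}$ contains a ball of $V$ of radius $\gg\delta^2|u|$. Consequently, if $L$ is any lattice spanning $V$, its weak neighbours satisfy $|u|\ll\delta^{-2}\lambda_d(L)$, and
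\begin{equation}\label{eqtrivial}
\mu_+(L)\ll\delta^{-2d}\lambda_d(L)^d/\det L .
\end{equation}
\end{lemma}

\begin{proof}
Let $|u|=1$, and let $J$ index $d-1$ coordinates of $u$ of smallest absolute value. Projecting to $J\cup\{i\}$ shows that $|u_i|\gg\delta$ for $i\notin J$. Choose $y\in V$ with $y_j=-1$ for $j\in J$ and $|y|\ll1/\delta$. Note that $u_i^+-u_i/2=|u_i|/2$. So, for a small constant $c$, every coordinate of $u^+-(u/2+c\delta^2y)$ is $\gg\delta^2$. This gives the ball. The other claims follow because the covering radius of $L$ is $O(\lambda_d(L))$.
\end{proof}

Suppose that $(\xi,u)\in\cC(V)$. Then $\xi$ is a combination, with all coefficients positive, of the forms $x_i$ with $u_i>0$, and these forms span $V^*$. The same holds for $-\xi$ and the remaining forms. Therefore
\begin{equation}\label{eqslab}
0<\xi(x)<\xi(u)\qquad\text{for all }x\in K_u\smallsetminus\{0,u\}.
\end{equation}
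By Lemma~\ref{lemlength}, this gives
\begin{equation}\label{eqfbound}
\xi(u)\gg\delta^2|\xi||u|\ \text{ on }\cC(V),\qquad f(U,V)\ll\delta^{-2(d-1)} .
\end{equation}

\subsection{Neighbours away from the coordinate hyperplanes}
Let $L$ be primitive with span $V$, and let $H=H(L)$. The first $d-1$ minima of $H$ and $L$ agree. By Minkowski's second theorem, $\ell\asymp\lambda_d(L)\ge\lambda$, so \eqref{eqtrivial} reads $\mu_+(L)\ll\delta^{-2d}\alpha$. Let $\xi\in V^*$ vanish on $H$ and satisfy $\xi(L)=\Z$. Then $|\xi|=1/\ell$.

\begin{lemma}\label{lemchamber}
\textup{(i)} If $u\in L$, $\xi(u)=1$ and $(\xi,u)\in\cC(V)$, then $u$ is a strong neighbour.

\textup{(ii)} There is $C_1=C_1(n)$ with the following property. Suppose that $\eta>0$, and let $u$ be a weak neighbour with $\xi(u)\ge0$ and $\min_i|u_i|>C_1\lambda/\eta$. Then $\xi(u)=1$ and $(\xi,u)\in\cC(V)$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eqslab}, since $\xi$ is integral on $L$.

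For (ii), put $P=\{i:u_i>0\}$. Suppose that the polyhedron
\[
\{v\in H_\R:v_i\le-1\text{ for }i\in P\}
\]
is nonempty. A minimal face of it is an affine subspace defined by at most $d-1$ equations $v_i=-1$, so it contains a point of norm $O(1/\eta)$. Multiply this point by twice the covering radius of $H$, and round it to $H$. We obtain $v\in H$ with $v_i<0$ on $P$ and $|v|\ll\lambda/\eta$. If $C_1$ is large, then $u+v<u^+$, a contradiction.

So the polyhedron is empty. By Gordan's theorem, some nontrivial combination $\sum_{i\in P}c_ix_i$ with $c_i\ge0$ vanishes on $H_\R$. On $V$ it equals $c\,\xi$ for a scalar $c$. Evaluating at $u$ gives $c>0$ and $\xi(u)>0$. Any $d-1$ coordinates are independent on $H_\R$, so at least $d$ of the $c_i$ are positive. The corresponding forms span $V^*$. Hence $\xi$ lies in the interior of $\operatorname{cone}(x_i:i\in P)$. The same argument for $-u$ gives the condition on $-\xi$. Thus $(\xi,u)\in\cC(V)$.

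Finally suppose that $k=\xi(u)\ge2$, and put $\theta=\lfloor k/2\rfloor/k\in[\frac13,\frac12]$. The point $\theta u$ lies in a hyperplane on which $\xi$ is an integer, so it is within $O(\lambda)$ of some $x\in L$. Since $u_i^+-\theta u_i\ge|u_i|/3$, we get $x<u^+$ for large $C_1$. Hence $k=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propmain}]
If $\varepsilon=1$, use \eqref{eqtrivial} and \eqref{eqfbound}. Suppose that $\varepsilon<1$. All weak neighbours lie in a ball of radius $R\asymp\delta^{-2}\ell$, which meets $O(\delta^{-2})$ cosets of $H$. In the affine span of each coset, the inequality $|u_i|\le C_1\lambda/\eta$ defines a slab of width $O(\lambda/\eta^2)$. The covering radius of $H$ is $O(\lambda)$. So the number of weak neighbours in these slabs is
\[
\ll\delta^{-2}R^{d-2}\frac{\lambda}{\eta^2h}\ll\delta^{-2d}\alpha\varepsilon .
\]
By Lemmas~\ref{lemM}(i) and~\ref{lemchamber}, up to this error $\mu(L)$ is the number of $u\in L$ with $\xi(u)=1$ and $(\xi,u)\in\cC(V)$. These conditions define a union of at most $2^n$ convex sets, of diameter $O(R)$ and total volume $\ell^{d-1}f(H_\R,V)$. The union contains $\alpha f(H_\R,V)+O(R^{d-2}\lambda/h)$ points of $L$.
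\end{proof}

\subsection{Lattices with a fixed layer}
Proposition~\ref{propmain} saves nothing when $\eta=0$. We will need the following substitute.

\begin{lemma}\label{lemfixed}
Let $n<2d$, and fix $H$ and $\delta_0>0$. If $H(L)=H$ and $\delta\ge\delta_0$, then $\mu(L)\ll_{H,\delta_0}\ell^{d-2}$.
\end{lemma}

\begin{proof}
Constants may depend on $H$ and $\delta_0$, and we may assume that $\ell$ is large. By Lemma~\ref{lemM}(ii) and Dickson's lemma, $\cM\cap H$ lies in a finite set depending only on $H$. The other elements of $\cM$ have norm $O(\ell)$ and lie in $O(1)$ cosets of $H$.

For each nonempty set $P$ of at most $d-1$ indices, the projection $H_\R\to\R^P$ is either onto or has a nontrivial rational kernel. So we can fix a nonzero $v^P\in H$ whose coordinates in $P$ are all negative or all zero. Let $C$ bound the norms of these vectors.

If $x_i$ vanishes on $H$, then $|u_i|\ge\delta_0\ell>C$ for all $u\in L\smallsetminus H$. Otherwise only $O(\ell^{d-2})$ of the vectors under consideration have $|u_i|\le C$. It remains to count the $u\in\cM$ with $\min|u_i|>C$.

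Since $n<2d$, after a change of sign the set $P=\{i:u_i>0\}$ has at most $d-1$ elements. If $v^P$ were negative on $P$, we would have $u+v^P<u^+$. So $v^P$ vanishes on $P$. By Lemma~\ref{lemM}(iii), each coset of $\Z v^P$ contains at most one element of $\cM$ with this sign pattern. Only $O(\ell^{d-2})$ such cosets occur.
\end{proof}

\section{Proof of Theorems~\ref{thmbounded} and~\ref{thmlog}}

We need the equidistribution of primitive lattices. Let $\omega_j$ be the volume of the unit ball in $\R^j$, and put $\sigma_j=j\omega_j$ and $D=\det\Lambda$.

\begin{theorem}[\cite{Sch68,Sch98,HK23}]\label{thmequi}
Let $1\le k<s$. The number of primitive lattices of rank $k$ in $\Lambda$ with determinant at most $X$ is asymptotic to $c_kX^s$, where
\[
c_k=\frac1{sD^k}\binom sk\frac{\omega_s\cdots\omega_{s-k+1}}{\omega_1\cdots\omega_k}\cdot
\frac{\zeta(2)\cdots\zeta(k)}{\zeta(s)\cdots\zeta(s-k+1)} .
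\]
Their classes equidistribute in $(\cX_k,m)$ as $X\to\infty$.
\end{theorem}

The references treat $\Z^s$. To pass to $\Lambda=g\Z^s$, let $J(U)$ be the factor by which $g$ multiplies volumes in $U$. The condition $\det(gL)\le X$ weights $U=L_\R$ by $J(U)^{-s}$. On the other hand, $g$ acts on the Grassmannian with Jacobian $D^kJ(U)^{-s}$ and preserves Haar measure on the fibres. This gives the stated form.

Put $r=s-d+1\ge2$. The formula for $c_k$ gives
\begin{equation}\label{eqratio}
\frac{c_{d-1}}{c_d}=\frac{D\,\sigma_d\,\zeta(r)}{\sigma_r\,\zeta(d)} .
\end{equation}

\begin{proposition}\label{proplaw}
On $\{L_\R\in\Omega\}$, the functions $\mu_-$ and $\mu_+$ are equal and constant in a neighbourhood of $m$-almost every point. Hence the distribution of $\mu$ on $\cL(X,\Omega)$ converges to that of $\mu_+$ under the normalized restriction of $m$.
\end{proposition}

\begin{proof}
Almost every $L$ has no nonzero vector with a zero coordinate. For such $L$, any $x\in K_u\cap L$ other than $0$ and $u$ satisfies $x<u^+$. So weak neighbours are strong.

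By Lemma~\ref{lemlength} and pointedness, the definitions of $\mu_\pm$ involve only vectors $u,x$ in a ball whose radius is bounded near $L$. They depend only on the signs of the coordinates of $u$, $x$ and $x-u$, which are stable under small perturbations (compare~\cite{BS98}). Now apply Theorem~\ref{thmequi} and Lemma~\ref{lemM}(i).
\end{proof}

\subsection*{Two counting lemmas}
The first lemma shows that few lattices $H$ are very skew or nearly degenerate.

\begin{lemma}\label{lemtail}
Put $k=d-1$ and $\gamma=1/(4k)$. For $Y,\tau\ge1$, the number of primitive $H\subset\Lambda$ of rank $k$ with $Y/2<h\le Y$ and $\lambda>\tau\eta^2Y^{1/k}$ is $O(Y^s(\tau^{-\gamma}+Y^{-\gamma}))$.
\end{lemma}

\begin{proof}
The lattice $H$ has a basis with $|b_j|\le B_j$, where $1\le B_1\le\dots\le B_k$ are powers of two with $B_j\asymp\lambda_j(H)$. Thus $\prod B_j\asymp Y$. Adding multiples of $b_1$ to $b_k$ when $k>1$, we get at least $B_k/B_1$ bases of $H$ with $|b_j|\le2B_j$. There are $O(Y^s)$ tuples in $\Lambda^k$ satisfying these bounds. There are $O((i+1)^k)$ choices of $(B_j)$ with $B_k/B_1=2^i$, and for each of them
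\[
\lambda\ll2^iY^{1/k},\qquad B_1\gg2^{-i}Y^{1/k}.
\]
The hypothesis therefore forces $2^i\gg\tau^{1/2}$ or $\eta<\tau^{-1/4}$. The first alternative accounts for $O(Y^s\tau^{-1/4})$ lattices.

In the second alternative, some $k\times k$ minor of every basis is $O(\tau^{-1/4}\prod B_j)$. Each minor is a nonzero multilinear form on $W^k$. For a fixed such form $p$, the proportion of our tuples with $|p|\le\beta\prod B_j$ is $O(\beta^{1/k}+1/B_1)$. For $k=1$ this is a count of lattice points in a slab. For $k>1$, fix $e$ with $p(\cdot,e)\ne0$, and apply induction to the tuples with
\[
|p(b_1,\dots,b_{k-1},e)|\le\beta^{(k-1)/k}B_1\cdots B_{k-1}.
\]
For the other tuples, $b_k$ is confined to a slab of width $O(\beta^{1/k}B_k)$.

Since $1/B_1\le B_1^{-1/2}$, the second alternative accounts for
\[
\ll Y^s\sum_{i\ge0}(i+1)^k2^{-i}\big(\tau^{-\gamma}+2^{i/2}Y^{-1/(2k)}\big)
\]
lattices. The lemma follows.
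\end{proof}

Let $\Lambda_H$ be the orthogonal projection of $\Lambda$ to $W\cap H_\R^\perp$. It has rank $r$ and determinant $D/h$, and is generated by vectors of norm $O(1)$. The pairs $(H,L)$ correspond to the primitive vectors $\pm w\in\Lambda_H$, with $\ell=|w|$. For $R\gg1$ we have
\begin{equation}\label{eqball}
\#\{w\in\Lambda_H:|w|\le R\}\ll hR^r .
\end{equation}

\begin{lemma}\label{lemcomplete}
Let $F$ be a continuous function on the space of flags $U\subset V\subset W$ of dimensions $d-1$ and $d$. Let $\overline F(U)$ be its mean over $V\supset U$. Then
\[
\sum_{L\supset H,\ \det L\le X}\alpha F(H_\R,L_\R)
=\Big(\frac Xh\Big)^s\Big(\frac{\sigma_r\overline F(H_\R)}{2sD\zeta(r)}+o(1)\Big)
\]
as $X/h\to\infty$, uniformly in $H$.
\end{lemma}

\begin{proof}
Put $R=X/h$. In a reduced basis of $\Lambda_H$, the coordinates of the vectors with $|w|\le R$ lie in a box of volume $O(hR^r)$ with sides $R_1\ge\dots\ge R_r\gg R$. A proportion $O(1/R)$ of its points have last coordinate zero. Any other point that is divisible by a prime $p$ has $p\le R_r$, and such points form a proportion $O(p^{-r})$. Hence
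\begin{equation}\label{eqsieve}
\#\{|w|\le R:w\in p\Lambda_H\text{ for some prime }p>p_0\}\ll hR^r(1/p_0+1/R).
\end{equation}
We sieve by the primes $p\le p_0$ using inclusion--exclusion. After scaling by $1/R$, each term is a Riemann sum of mesh $O_{p_0}(1/R)$ over the unit ball, and the integrands are equicontinuous in $H$. Letting $R\to\infty$ and then $p_0\to\infty$, we find that the sum in the lemma equals
\[
\frac12\cdot\frac h{D\zeta(r)}\int_{|w|\le R}\frac{|w|^{d-1}}h\,F(H_\R,H_\R+\R w)\,dw+o(R^s).
\]
Since $r+d-1=s$, this is the stated formula.
\end{proof}

\subsection*{Summing the error term}
Put $h_0=X^{(d-1)/d}$. If $H=H(L)$ and $\det L\le X$, then $h\ll\lambda^{d-1}\ll(X/h)^{d-1}$. So $h\le C_2h_0$ for a constant $C_2$. Let $\mathcal P(X)$ be the set of all pairs with $h\le C_2h_0$ and $\det L\le X$. For a power of two $Y\ge1$, let $E_Y$ be the sum of $\alpha\varepsilon$ over the pairs in $\mathcal P(X)$ with $Y/2<h\le Y$.

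For fixed $H$, the quantity $\alpha\varepsilon$ is nondecreasing in $\ell$. By \eqref{eqball}, the contribution of $H$ to $E_Y$ is
\[
\ll\Big(\frac XY\Big)^s\min\Big(1,\frac{\lambda\,\theta}{\eta^2Y^{1/(d-1)}}\Big),
\qquad \theta=\Big(\frac Y{h_0}\Big)^{d/(d-1)} .
\]
There are $O(Y^s)$ choices of $H$. For $\theta\le1$ we apply Lemma~\ref{lemtail} with $\tau=\theta^{-1/2}$, and for $\theta>1$ we bound the minimum by $1$. This gives
\begin{equation}\label{eqerror}
E_Y\ll X^s\big((Y/h_0)^{\gamma/2}+Y^{-\gamma}\big),\qquad\sum_YE_Y\ll X^s .
\end{equation}
This estimate does not involve $\Omega$. In the next two proofs constants may depend on $\Omega$.

\begin{proof}[Proof of Theorem~\ref{thmbounded}]
Here $f=0$, so Proposition~\ref{propmain} gives $\mu(L)\ll\alpha\varepsilon$. Since $\alpha\le(h_0/h)^d$, the inequality $\mu(L)>N$ forces $h\ll h_0N^{-1/d}$.

Fix $Y_0$. Finitely many $H$ have $h\le Y_0$. By Lemma~\ref{lemfixed} and \eqref{eqball}, the lattices with $H(L)$ among these contribute $O_{Y_0}(X^{d-2+r})=O_{Y_0}(X^{s-1})$ to the sum of $\mu$. For the others we use \eqref{eqerror}. Thus
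\[
\limsup_{X\to\infty}X^{-s}\sum_{\substack{L\in\cL(X,\Omega)\\ \mu(L)>N}}\mu(L)\ll N^{-\gamma/(2d)}+Y_0^{-\gamma},
\]
with a constant independent of $Y_0$. Let $Y_0\to\infty$. We see that $\mu$ is uniformly integrable as $X\to\infty$, and Proposition~\ref{proplaw} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlog}]
Boundedness of $\kappa$ follows from \eqref{eqfbound}. For positivity, take $u\in V$ without zero coordinates, and join $u$ to $-u$ by a path in $V$ that crosses the coordinate hyperplanes one at a time. Somewhere on the path, the set $P$ of positive coordinates has $\lfloor n/2\rfloor$ elements and the other coordinates are negative. Both sets then have at least $d$ elements. Choose a strictly positive $c\in V^\perp$. The functional
\[
\xi=\sum_{i\in P}c_ix_i=-\sum_{i\notin P}c_ix_i
\]
shows that the open set $\cC(V)$ is nonempty. So $\kappa(V)>0$.

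Put $F(U,V)=f(U,V)$ for $V\in\Omega$, and $F=0$ otherwise. This function is bounded. It is also continuous almost everywhere. Indeed, where $\delta(U)$ and $\delta(V)$ are positive, any $d$ of the forms $\xi_0,x_1,\dots,x_n$ are independent. So the set of sign patterns allowed by the cone conditions is locally constant, and the volumes of the corresponding chambers vary continuously by \eqref{eqfbound} and dominated convergence.

If a pair has $\ell>\lambda$, then $H=H(L)$, because every vector of $L\smallsetminus H$ has norm at least $\ell$. Hence all pairs with $H\ne H(L)$ have $\varepsilon=1$. Proposition~\ref{propmain} and \eqref{eqerror} now give
\begin{equation}\label{eqpairs}
\sum_{L\in\cL(X,\Omega)}\mu(L)=\sum_{(H,L)\in\mathcal P(X)}\alpha F(H_\R,L_\R)+O(X^s).
\end{equation}

Suppose for a moment that $F$ is continuous, and let $\int F$ be its mean over all flags. Theorem~\ref{thmequi} and partial summation give
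\[
\sum_{h\le C_2h_0}h^{-s}\,\overline F(H_\R)=\Big(s\,c_{d-1}\int F+o(1)\Big)\log h_0 .
\]
Since $X/h\gg X^{1/d}$, Lemma~\ref{lemcomplete} applies to all these $H$. Using \eqref{eqratio}, we find that the sum on the right of \eqref{eqpairs} is
\[
c_dX^s\Big(\frac{\sigma_d}{2\zeta(d)}\int F+o(1)\Big)\frac{d-1}d\log X .
\]
The same formula holds for our $F$, by approximation from above and below with continuous functions.

Radial projection from the unit sphere of $V$ to the hyperplane $\xi_0=1$ has Jacobian $\xi_0(u)^{-d}$. Hence
\[
\frac{d-1}{d}\cdot\frac{\sigma_d}{2\zeta(d)}\int F=\int_\Omega\kappa\,d\nu .
\]
It remains to divide by $\#\cL(X,\Omega)\sim c_d\nu(\Omega)X^s$.
\end{proof}

\section{Proof of Theorem~\ref{thmaffine}}

Take $W=\R^n$, $d=n-1$ and $L=a^\perp\cap\Z^n$. Then $n<2d$, $\det L=|a|$ and $\delta(L_\R)=\min_ia_i/|a|$. The lattice
\[
\widetilde L=\operatorname{diag}(a_1,\dots,a_n)L\subset\one^\perp
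\]
has determinant $\sqrt n\,a_1\cdots a_n$, and $\mu_\pm(\widetilde L)=\mu_\pm(L)$. Let $M_n$ be the Haar mean of $\mu_+$ over the unimodular lattices in $\one^\perp$. By this rescaling, $M_n$ is the limit in Theorem~\ref{thmbounded} for every $\Omega$. In particular it is finite. We must control the vectors $a$ with a small coordinate.

\begin{lemma}\label{lemskew}
For $K\ge2$, the sum of $\mu(L)$ over the primitive positive $a$ with $X/2<|a|\le X$ and $1/K<\delta(L_\R)\le2/K$ is $O(X^nK^{-1/2})$.
\end{lemma}

\begin{proof}
By Proposition~\ref{propmain}, $\mu(L)\ll K^{2d}\alpha\varepsilon$. Put $C=(4d+2)/\gamma$. By \eqref{eqerror}, the lattices with $K^C\le\det H(L)\le h_0K^{-C}$ contribute $O(X^n/K)$.

For the remaining lattices, $\lambda_d(L)\asymp X/\det H(L)$ lies in one of two intervals whose endpoints have ratio $K^{O(1)}$. All $a_i$ are within a factor $O(K)$ of $X$. Hence $\lambda_d(\widetilde L)\asymp B$ for one of $O(\log K)$ powers of two $B$. By symmetry, let $a_1$ be the smallest coordinate. Fix $B$ and dyadic ranges $a_i\asymp T_i$, where $X/K\asymp T_1\le T_i\ll X$. There are $O((\log K)^n)$ choices in all. By \eqref{eqtrivial}, applied in $\one^\perp$,
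\begin{equation}\label{eqskew}
\mu(L)\le\mu_+(\widetilde L)\ll B^d/(T_1\cdots T_n).
\end{equation}

The dual of $\widetilde L$ has a nonzero vector of norm $O(1/B)$. Since $L$ is primitive, this functional is induced by $u\mapsto y\cdot u$ on $L$, for some $y\in\Z^n$ not parallel to $a$. The bound on its norm gives $|y_i/a_i-y_1/a_1|\ll1/B$. Subtracting a multiple of $a$, we may assume that $0\le y_1<a_1$.

There are $O(T_1^2)$ choices of $(a_1,y_1)$. Fix one, and put $g=\gcd(a_1,y_1)$. The integers $z_i=y_ia_1-y_1a_i$ are multiples of $g$, have size $O(T_1X/B)$, and are not all zero. So $g\ll T_1X/B$, and each $z_i$ takes $O(T_1X/(gB))$ values. Given $z_i$, the integer $a_i$ is determined modulo $a_1/g$, which leaves $O(gT_i/T_1)$ choices. The number of vectors $a$ is therefore
\[
\ll T_1^2\prod_{i=2}^n\frac{XT_i}B .
\]
By \eqref{eqskew}, they contribute $O(T_1X^d)=O(X^n/K)$. Summing over $B$ and the $T_i$ proves the lemma.
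\end{proof}

Sum Lemma~\ref{lemskew} over dyadic values of $X$ and $K$. The vectors with $|a|\le X$ and $\delta<\delta_0$ then contribute $O(\delta_0^{1/2}X^n)$. On the set $\delta\ge\delta_0$ we have the uniform integrability established in the proof of Theorem~\ref{thmbounded}. So $\mu$ is uniformly integrable over all primitive positive $a$ with $|a|\le\sqrt nX$. The same then holds over the cube $\{1,\dots,X\}^n$, which contains a positive proportion of them.

Theorem~\ref{thmequi}, applied with all constant multiples of $X$, shows that $a/X$ and the class of $\widetilde L$ equidistribute jointly. By Proposition~\ref{proplaw}, the distribution of $\mu$ on the cube converges to the Haar distribution of $\mu_+$ in $\one^\perp$. Hence the mean tends to $M_n$. \qed

\section{Proof of Theorem~\ref{thmspace}}\label{secspace}

For a lattice $L\subset\Z^4$ of rank two with pointed span, let $Q(L)$ be the number of bases $\{v,w\}$, taken up to order and signs, for which the four points $(v_i,w_i)$ lie in four different open quadrants. These are the syzygy quadrangles of Peeva and Sturmfels.

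\begin{theorem}[\cite{PS98b}, \S\S3--5]
If $Q(L)=0$, then $I_L$ has at most three minimal generators. Otherwise it has exactly $Q(L)+3$.
\end{theorem}

So it suffices to average $Q$. The lattice of our curve consists of the $u\in\Z^4$ orthogonal to $(1,1,1,1)$ and $(0,a,b,c)$. Put $g=(a,b-a,c-b)$. The substitution $u=(x_1,x_2-x_1,x_3-x_2,-x_3)$ identifies this lattice with $g^\perp\cap\Z^3$. Since $g>0$, the sign pattern $(+,+,-,-)$ does not occur. Each quadrangle therefore has a unique ordered basis with sign patterns $(+,-,-,+)$ and $(+,-,+,-)$. In the new coordinates this basis is
\[
x=(p_1,p_2,-p_3),\qquad y=(q_1,-q_2,q_3),\qquad p_1,p_3,q_1,q_2,q_3>0,\quad -p_3<p_2<p_1,
\]
and
\[
g=y\times x=(p_3q_2-p_2q_3,\ p_3q_1+p_1q_3,\ p_1q_2+p_2q_1).
\]
Thus $\sum Q$ is the number of such integer pairs $(x,y)$ for which $g$ is positive and primitive and $g_1+g_2+g_3\le T$.

\subsection*{Truncation}
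Put $M=\max(p_1,p_3)$. By reversing the coordinates, it is enough for upper bounds to consider $p_2\ge0$. The conditions on $g$ give $p_2q_3<p_3q_2\le2T$ and
\[
q_2\ll\frac TM,\qquad q_1\le\frac T{\max(p_2,p_3)},\qquad q_3\le\frac T{p_1}.
\]
In particular $M\ll T$. For fixed $x$, the number of $y$ is therefore
\[
\ll\frac{T^3}{M^2}\times
\begin{cases}
1/p_1&\text{if }p_1\le p_3,\\
1/p_3&\text{if }p_2\le p_3<p_1,\\
p_3/p_2^2&\text{if }p_3<p_2<p_1.
\end{cases}
\]
Summing over $p_2$ gives $O(T^3/M^2)$. So each dyadic range of $M$ contributes $O(T^3)$, and its part with $\min(p_1,p_3)\le\beta M$ contributes $O(\beta T^3)$. The same bounds hold for the corresponding volumes.

For $M_0\le M<2M_0$, the part with $\min(p_1,p_3)>\beta M$ is the image of a fixed bounded Jordan measurable set under $(x,y)\mapsto(M_0x,Ty/M_0)$. When $M_0$ and $T/M_0$ both tend to infinity, the pairs with $g$ primitive have density
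\[
\prod_p(1-p^{-3})(1-p^{-2})=\frac1{\zeta(2)\zeta(3)}
\]
in this part. To discard the large primes, apply the bound \eqref{eqsieve} first in $\Z^3$, to whichever of $x,y$ has the smaller scale, and then to the image of the other vector modulo the first.

There are $\log_2T+O(1)$ dyadic ranges. Letting $\beta\to0$, we obtain
\begin{equation}\label{eqQ}
\sum Q\sim\frac{v_0}{\zeta(2)\zeta(3)}\,T^3\log_2T,
\end{equation}
where $v_0$ is the volume of the real region with $T=1$ and $1\le M<2$.

\subsection*{The volume}
Let $\theta$ and $\phi$ be the angles of $x$ and $y$ in the plane $g^\perp$, and let $\rho=|x|$. Lebesgue measure on pairs $(x,y)$ is $|g|$ times the product of surface measure on the direction of $g$ and Lebesgue measure on pairs in that plane. Since $|g|=\rho|y||\sin(\theta-\phi)|$, polar coordinates give
\[
dx\,dy=dg\,\frac{d\rho}\rho\,\frac{d\theta\,d\phi}{\sin^2(\theta-\phi)} .
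\]
The last factor is projectively invariant, and equals $dz\,dz'/(z-z')^2$ in any projective coordinate on the lines of $L_\R$. With $e=(0,a,b,c)$, one such coordinate is given by
\[
u_i(z)=(z-e_i)\Big/\prod_{j\ne i}(e_i-e_j).
\]
Up to an overall sign, our two sign patterns correspond to $a<z<b$ and to $z'\notin[0,c]$. The integral over the angles is thus
\[
\int_a^b\int_{\R\smallsetminus[0,c]}\frac{dz'\,dz}{(z-z')^2}=\log\frac ba+\log\frac{c-a}{c-b}.
\]
The simplex $0<a<b<c\le1$ has volume $1/6$, and each of the two logarithms has mean $1$ on it. The integral over $\rho$ is $\log2$. Hence $v_0=\frac13\log2$.

The number of curves is asymptotic to $T^3/(6\zeta(3))$. By \eqref{eqQ}, the average of $Q$ is asymptotic to $2\log T/\zeta(2)=(12/\pi^2)\log T$. \qed

\begin{thebibliography}{DHKS19}

\bibitem[AHH11]{AHH11} I.~Aliev, M.~Henk and A.~Hinrichs, Expected Frobenius numbers, \emph{J. Combin. Theory Ser. A} 118 (2011), 525--531.

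\bibitem[Arn99]{Arn99} V.~I. Arnold, Weak asymptotics for the numbers of solutions of Diophantine problems, \emph{Funct. Anal. Appl.} 33 (1999), 292--293.

\bibitem[BS98]{BS98} I.~B\'ar\'any and H.~Scarf, Matrices with identical sets of neighbors, \emph{Math. Oper. Res.} 23 (1998), 863--873.

\bibitem[Bre75]{Bre75} H.~Bresinsky, On prime ideals with generic zero $x_i=t^{n_i}$, \emph{Proc. Amer. Math. Soc.} 47 (1975), 329--332.

\bibitem[DHKS19]{DHKS19} J.~A. De~Loera, S.~Ho\c{s}ten, R.~Krone and L.~Silverstein, Average behavior of minimal free resolutions of monomial ideals, \emph{Proc. Amer. Math. Soc.} 147 (2019); arXiv:1802.06537.

\bibitem[DPS+19]{DPS19} J.~A. De~Loera, S.~Petrovi\'c, L.~Silverstein, D.~Stasi and D.~Wilburne, Random monomial ideals, \emph{J. Algebra} 519 (2019); arXiv:1701.07130.

\bibitem[DS98]{DS98} P.~Diaconis and B.~Sturmfels, Algebraic algorithms for sampling from conditional distributions, \emph{Ann. Statist.} 26 (1998), 363--397.

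\bibitem[ELSW07]{ELSW07} D.~Einstein, D.~Lichtblau, A.~Strzebonski and S.~Wagon, Frobenius numbers by lattice point enumeration, \emph{Integers} 7 (2007), A15.

\bibitem[Hei69]{Hei69} H.~Heilbronn, On the average length of a class of finite continued fractions, in \emph{Number Theory and Analysis}, Plenum, 1969, 87--96.

\bibitem[Her70]{Her70} J.~Herzog, Generators and relations of abelian semigroups and semigroup rings, \emph{Manuscripta Math.} 3 (1970), 175--193.

\bibitem[HK23]{HK23} T.~Horesh and Y.~Karasik, Equidistribution of primitive lattices in $\R^n$, \emph{Q. J. Math.} 74 (2023); arXiv:2012.04508.

\bibitem[Li15]{Li15} H.~Li, Effective limit distribution of the Frobenius numbers, \emph{Compos. Math.} 151 (2015), 898--916.

\bibitem[Mar10]{Mar10} J.~Marklof, The asymptotic distribution of Frobenius numbers, \emph{Invent. Math.} 181 (2010), 179--207.

\bibitem[PS98a]{PS98a} I.~Peeva and B.~Sturmfels, Generic lattice ideals, \emph{J. Amer. Math. Soc.} 11 (1998), 363--373.

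\bibitem[PS98b]{PS98b} I.~Peeva and B.~Sturmfels, Syzygies of codimension 2 lattice ideals, \emph{Math. Z.} 229 (1998), 163--194.

\bibitem[Rou08]{Rou08} B.~H. Roune, Solving thousand-digit Frobenius problems using Gr\"obner bases, \emph{J. Symbolic Comput.} 43 (2008), 1--7.

\bibitem[Sca85]{Sca85} H.~Scarf, Integral polyhedra in three space, \emph{Math. Oper. Res.} 10 (1985), 403--438.

\bibitem[Sca86]{Sca86} H.~Scarf, Neighborhood systems for production sets with indivisibilities, \emph{Econometrica} 54 (1986), 507--532.

\bibitem[Sch68]{Sch68} W.~M. Schmidt, Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height, \emph{Duke Math. J.} 35 (1968), 327--339.

\bibitem[Sch98]{Sch98} W.~M. Schmidt, The distribution of sublattices of $\Z^m$, \emph{Monatsh. Math.} 125 (1998), 37--81.

\bibitem[Str12]{Str12} A.~Str\"ombergsson, On the limit distribution of Frobenius numbers, \emph{Acta Arith.} 152 (2012), 81--107.

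\bibitem[Stu96]{Stu96} B.~Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, Amer. Math. Soc., 1996.

\bibitem[YK75]{YK75} A.~C. Yao and D.~E. Knuth, Analysis of the subtractive algorithm for greatest common divisors, \emph{Proc. Nat. Acad. Sci. U.S.A.} 72 (1975), 4720--4722.

\end{thebibliography}

\end{document}
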